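# Dimension extraction from two sequences by repeated halving

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zimand (2009) proved that two infinite sequences with positive randomness rate and small linear dependency can be transformed, by a uniform truth-table reduction, into a sequence with randomness rate close to 1. We give a short proof that does not cut the sequences into separately analysed blocks. The reduction produces one bit at a time by halving sets, and a single counting argument handles every prefix of the output. The proof gives a stronger bound: the first $n$ output bits have complexity at least $n-d-O(\log n)$, where $d$ is the dependency of the input prefixes that were read. The same reduction also works when the output is conditioned on either input, which answers the question at the end of Zimand's paper.

## 1. Introduction

We write $K$ for plain Kolmogorov complexity and $x{\upharpoonright}n$ for the first $n$ bits of $x$. An infinite binary sequence $x$ has *randomness rate at least* $\tau$ if $K(x{\upharpoonright}n)\ge\tau n$ for all large $n$. The *dependency* of two strings is

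$$\operatorname{dep}(u,v)=K(u)+K(v)-K(uv).$$

Two sequences $x,y$ have *dependency at most* $\alpha n$ if $\operatorname{dep}(x{\upharpoonright}n,y{\upharpoonright}m)\le\alpha\max(n,m)$ for all $n,m$. We will use this only for large $n=m$.

**Theorem 1** (Zimand [10, Section 4]). *There is a truth-table reduction $f$, uniform in rational parameters $\tau,\delta>0$, with the following property. For all such $\tau,\delta$ there is $\alpha>0$ such that, whenever $x$ and $y$ have randomness rate at least $\tau$ and dependency at most $\alpha n$, the sequence $f(x,y,\tau,\delta)$ has randomness rate at least $1-\delta$.*

### Previous work

Miller [8] showed that one input sequence does not suffice. Zimand [9] showed that two inputs of positive rate and logarithmic dependency yield an output whose prefixes have complexity $n-o(n)$. See [3] for a textbook account and [12] for a survey. For finite strings, Zimand [11] showed that the optimal loss of complexity is the dependency of the inputs, up to logarithmic terms. Explicit two-source extractors for every constant entropy rate are now available [7], but they too concern inputs of a fixed finite length.

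The only proof of Theorem 1 that I know is the original one, which refines [9]. It has four stages.

1. Cut the inputs into blocks of exponentially growing length. Show that both their complexity and their near-independence survive conditioning on all earlier blocks. This stage is sketched in [10] by reference to three lemmas of [9].
2. Construct a balanced many-coloured table for each block length, and show that prefixes of colours are balanced too.
3. Bound the conditional complexity of each prefix of each output block by a counting argument.
4. Reassemble the blocks by induction, with separate cases for a long and a short final piece.

### What is new

We prove the following inequality directly.

**Theorem 2.** *Let $\tau>0$ be rational and let $c=\lceil4/\tau\rceil$. There is a truth-table reduction $F_c$, uniform in $c$, whose first $n$ output bits depend only on the first $cn$ bits of each input, with the following property. If $x$ and $y$ have randomness rate at least $\tau$, then $z=F_c(x,y)$ satisfies*

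$$K(z{\upharpoonright}n)\ \ge\ n-\operatorname{dep}(x{\upharpoonright}cn,\ y{\upharpoonright}cn)-O(\log n).$$

**Proof of Theorem 1 from Theorem 2.** Put $f(x,y,\tau,\delta)=F_c(x,y)$ and take any $\alpha$ with $0<\alpha<\delta/c$. For all large $n$,

$$K(z{\upharpoonright}n)\ge(1-\alpha c)n-O(\log n)\ge(1-\delta)n.\qquad\square$$

Our proof has no counterpart of stages 1 and 4. It consists of a random two-colouring, a one-line recurrence and one counting argument. The idea is that the $k$-th output bit halves a set of relative size about $2^{-k}$, and this can be done with *additive* error about $4^{-k}$. Such errors can simply be summed. We therefore never need to show that the inputs stay independent after conditioning on the past.

Theorem 2 also improves on Theorem 1 in three ways.

- The reduction does not depend on $\delta$.
- For $\tau\le1$ we may take $\alpha=\tau\delta/5$. The value chosen in [10] is less than $\tau\delta^2/48$.
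- For logarithmic dependency, the output has complexity $n-O(\log n)$.

Section 3 proves Theorem 2. Section 4, which is not needed for Theorems 1 and 2, treats conditioning on an input.

### Credit for the ingredients

Lemma 3 is the usual probabilistic argument for two-source extractors. The dealing step in Lemma 4 is an elementary form of the decomposition of a source into flat sources. Both ideas appear in Chor and Goldreich [2]. Describing the inputs by their rank among the preimages of the output comes from Fortnow et al. [4] and Zimand [9, 10]. Defining an enumerable set by several upper bounds on conditional complexity is the "typization" method of Hammer, Romashchenko, Shen and Vereshchagin [5].

## 2. Conventions and standard facts

Logarithms are binary, and $n\ge2$ in asymptotic statements. Implicit constants may depend on $\tau$, $x$, $y$ and the universal machine, but not on $n$, $k$ or $m$. We use three standard facts.

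**Counting.** For any string $p$, fewer than $2^r$ strings $u$ satisfy $K(u\mid p)<r$. If a set of at most $2^r$ elements can be enumerated from some data, then each element is described by that data and its $r$-bit rank in the enumeration. A bounded number of descriptions of length $O(n)$ can be joined at a cost of $O(\log n)$ bits.

**Symmetry of information** (Kolmogorov and Levin, see [13]). For strings $p,u$ of length $O(n)$, we have $K(p)+K(u\mid p)=K(p,u)+O(\log n)$. In particular, if $p$ is a prefix of $u$, then

$$K(u\mid p)\le K(u)-K(p)+O(\log n).\tag{1}$$

**Hoeffding's inequality** [6]. In at most $M$ independent fair coin tosses, the number of heads exceeds its expectation by more than $t>0$ with probability at most $e^{-2t^2/M}$.

## 3. Proof of Theorem 2

Let $X_k=\{0,1\}^{ck}$. For a sequence $u$, or a string $u$ of length at least $ck$, write

$$u_k=u{\upharpoonright}ck\in X_k.$$

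### 3.1 The reduction

Call a rectangle $P\times Q\subseteq X_k\times X_k$ *small* if $|P|,|Q|\le2^{4k}$.

**Lemma 3.** *For $k\ge1$, every set $E\subseteq X_k\times X_k$ has a partition into two parts $E^0,E^1$, possibly empty, such that for $i=0,1$ and every small rectangle $R$,*

$$|E^i\cap R|\le\tfrac12|E\cap R|+2^{6k}\sqrt{ck}.\tag{2}$$

*Proof.* Put $S=2^{4k}$ and assign each element of $E$ to a part by an independent fair coin. Fix $i$ and $R$. By Hoeffding's inequality with $M=S^2$ and $t^2=ckS^3$, inequality (2) fails with probability at most $e^{-2ckS}$. There are at most $2^{2ckS}$ nonempty small rectangles, since each side can be given as a list of $S$ strings with repetitions allowed. The total probability of failure is at most $2(2/e)^{2ckS}<1$. $\square$

We define a set $E_w\subseteq X_{|w|}\times X_{|w|}$ for every binary string $w$. For the empty string, take the one-point set $X_0\times X_0$. Given $E_w$ with $|w|=k-1$, let $E_{w0},E_{w1}$ be the first partition of

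$$\{(u,v)\in X_k\times X_k:\ (u_{k-1},v_{k-1})\in E_w\}$$

that satisfies Lemma 3. It is found by a finite search, so $E_w$ is computable from $c$ and $w$.

For each $n$, the sets $E_w$ with $|w|=n$ partition $X_n\times X_n$. Define $z=F_c(x,y)$ by

$$z{\upharpoonright}n=\text{the unique }w\in\{0,1\}^n\text{ such that }(x_n,y_n)\in E_w.$$

By construction these strings extend one another. The procedure halts for all oracles, is uniform in $c$, and reads only $x_n$ and $y_n$ to produce $z{\upharpoonright}n$.

### 3.2 Every output has few preimages

Let $a\ge4n$ be an integer. Call a set $A\subseteq X_n$ *$a$-spread* if, for each $0\le k\le n$, every string in $X_k$ is a prefix of at most $2^{a-4k}$ members of $A$. The case $k=0$ says that $|A|\le2^a$.

**Lemma 4.** *If $A\subseteq X_n$ is $a$-spread and $B\subseteq X_n$ is $b$-spread, then for every $w\in\{0,1\}^n$,*

$$|E_w\cap(A\times B)|\le(1+2\sqrt c)\,2^{a+b-n}.$$

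*Proof.* Let $N_k$ be the number of pairs $(u,v)\in A\times B$ with $(u_k,v_k)\in E_{w{\upharpoonright}k}$. Then $N_0\le2^{a+b}$, and we want to bound $N_n$.

Fix $1\le k\le n$. Sort $A$ lexicographically and deal it cyclically, like a deck of cards, into $2^{a-4k}$ piles. Each pile receives at most $2^{4k}$ strings. Strings with the same prefix in $X_k$ are consecutive and no more numerous than the piles, so they land in different piles. Deal $B$ into $2^{b-4k}$ piles in the same way.

This cuts $A\times B$ into $2^{a+b-8k}$ products of piles. The map $(u,v)\mapsto(u_k,v_k)$ sends each product bijectively onto a small rectangle. Apply (2) to each of these rectangles, for the partition that created $E_{w{\upharpoonright}k}$, and sum over all the products:

$$N_k\le\tfrac12N_{k-1}+2^{a+b-2k}\sqrt{ck}.\tag{3}$$

Multiplying by $2^k$ and telescoping gives

$$2^nN_n\le2^{a+b}\Bigl(1+\sum_{k=1}^n2^{-k}\sqrt{ck}\Bigr)\le(1+2\sqrt c)\,2^{a+b}.\qquad\square$$

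### 3.3 The output is complex

Let $x$ and $y$ have randomness rate at least $\tau$, and fix $n$. Put

$$a=1+\max_{0\le k\le n}\bigl(K(x_n\mid x_k)+4k\bigr),$$

$$A=\{u\in X_n:\ K(u\mid u_k)<a-4k\ \text{ for all }0\le k\le n\}.$$

Then $a\ge4n$ and $x_n\in A$. The set $A$ is $a$-spread, by counting programs. It can be enumerated from $n$ and $a$, because it is defined by finitely many upper bounds on complexity. Define $b$ and $B$ from $y$ in the same way.

Since $c\tau\ge4$, we have $K(x_k),K(y_k)\ge4k-O(1)$ for all $k\ge0$. So (1) gives

$$a\le K(x_n)+O(\log n),\qquad b\le K(y_n)+O(\log n).\tag{4}$$

In particular, $a$ and $b$ are $O(n)$, so they can be written with $O(\log n)$ bits.

Let $w=z{\upharpoonright}n$. The pair $(x_n,y_n)$ lies in $E_w\cap(A\times B)$, and this set can be enumerated from $w$, $a$ and $b$. By Lemma 4, the rank of the pair takes $a+b-n+O(1)$ bits. Therefore

$$
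\begin{aligned}
K(x_ny_n)&\le K(w)+a+b-n+O(\log n)\\
&\le K(w)+K(x_n)+K(y_n)-n+O(\log n).
\end{aligned}
$$

Rearranging gives $K(w)\ge n-\operatorname{dep}(x_n,y_n)-O(\log n)$. This proves Theorem 2, and with it Theorem 1. $\blacksquare$

## 4. Conditioning on one input

The paper [10] ends by asking whether two sequences, even independent ones, can be transformed into a sequence that has high randomness rate conditioned on either input. The reduction $F_c$ does this. We write $K^y$ for complexity with oracle $y$.

**Theorem 5.** *Under the hypotheses of Theorem 2, for all $n\ge2$ and all $m\ge cn$,*

$$K(z{\upharpoonright}n\mid y{\upharpoonright}m)\ge n-\operatorname{dep}(x{\upharpoonright}cn,\ y{\upharpoonright}m)-O(\log n),\tag{5}$$

$$K^y(z{\upharpoonright}n)\ge n-\bigl(K(x{\upharpoonright}cn)-K^y(x{\upharpoonright}cn)\bigr)-O(\log n).\tag{6}$$

*The same bounds hold for the same $z$ with the roles of $x$ and $y$ exchanged.*

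The proof lets the output $w$ in Lemma 4 depend on the column. Zimand's "rainbow balanced" tables [11] use this idea for finite strings.

*Proof.* Keep $a,b,A,B$ from Section 3.3. For $v\in B$, let

$$h(v)=\max_{w\in\{0,1\}^n}\bigl|\{u\in A:(u,v)\in E_w\}\bigr|,$$

and let $w(v)$ attain the maximum. Repeat the proof of Lemma 4, with $N_k$ now counting the pairs $(u,v)\in A\times B$ such that $(u_k,v_k)\in E_{w(v){\upharpoonright}k}$.

At step $k$, split each pile of $B$ into at most $2^k$ subpiles according to the value of $w(v){\upharpoonright}k$. Inequality (2) applies to the product of each pile of $A$ with each subpile of $B$. Hence (3) holds with its error term multiplied by $2^k$. Telescoping gives

$$\sum_{v\in B}h(v)=N_n\le(1+n\sqrt{cn})\,2^{a+b-n}.\tag{7}$$

Let $j=\lfloor\log h(y_n)\rfloor$, so that $0\le j\le a$. The set $\{v\in B:h(v)\ge2^j\}$ contains $y_n$. It can be enumerated from $n,a,b,j$: output $v$ once it has appeared in $B$ and, for some single $w$, at least $2^j$ strings $u$ with $(u,v)\in E_w$ have appeared in $A$. Bounding the size of this set by (7), we get

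$$K(y_n)\le a+b-n-j+O(\log n).$$

With (4), this yields $j\le K(x_n)-n+O(\log n)$.

Given $y_n$, $z{\upharpoonright}n$ and $a$, we can enumerate $\{u\in A:(u,y_n)\in E_{z{\upharpoonright}n}\}$. This set contains $x_n$ and has fewer than $2^{j+1}$ elements. Thus

$$K(x_n\mid y_n,\ z{\upharpoonright}n)\le K(x_n)-n+O(\log n).$$

The string $y_n$ can be read off from the oracle $y$, or from $y{\upharpoonright}m$, once $n$ is known. Describing first $z{\upharpoonright}n$ and then $x_n$ therefore gives

$$
\begin{aligned}
K^y(x_n)&\le K^y(z{\upharpoonright}n)+K(x_n)-n+O(\log n),\\
K(x_n\mid y{\upharpoonright}m)&\le K(z{\upharpoonright}n\mid y{\upharpoonright}m)+K(x_n)-n+O(\log n).
\end{aligned}
$$

The first inequality is (6). The second gives (5), because

$$K\bigl(x_n\,(y{\upharpoonright}m)\bigr)\le K(y{\upharpoonright}m)+K(x_n\mid y{\upharpoonright}m)+O(\log n).$$

The last error term does not depend on $m$, since only the program for $x_n$ has to be made self-delimiting.

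Finally, condition (2) treats rows and columns alike, so the argument also applies with $x$ and $y$ exchanged. $\square$

Theorem 5 has three immediate consequences.

- **Linear dependency.** Suppose $x,y$ have dependency at most $\alpha n$ with $\alpha<\delta/c$. For large $n$, the string $z{\upharpoonright}n$ has complexity at least $(1-\delta)n$ even given $x{\upharpoonright}cn$, and even given $y{\upharpoonright}cn$.

- **Finitary independence.** Suppose $x,y$ are *finitary-independent* in the sense of Calude and Zimand [1], that is, $\operatorname{dep}(x{\upharpoonright}n,y{\upharpoonright}m)\le O(\log n+\log m)$. Then $K(z{\upharpoonright}n\mid y{\upharpoonright}m)\ge n-O(\log n+\log m)$, and likewise for $x$. The case $m<cn$ follows from the case $m=cn$. By symmetry of information, $z$ is finitary-independent of each input. This answers the finitary form of a question in [1] for inputs of positive rate.

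- **Independence.** Suppose $x,y$ are *independent* in the sense of [1], that is, $K^y(x{\upharpoonright}n)\ge K(x{\upharpoonright}n)-O(\log n)$ and symmetrically. Then both $K^x(z{\upharpoonright}n)$ and $K^y(z{\upharpoonright}n)$ are at least $n-O(\log n)$. So $z$ has effective dimension 1 relative to each entire input.
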